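\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Short proofs of the dimension gap and of H\"older regularity in
fractal percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give elementary proofs of the two main theorems of Broman, Camia, Joosten
and Meester on fractal percolation at and above the critical point. The first
says that the non-trivial components of the limiting set $\CC$ carry its full
box dimension but not its full Hausdorff dimension. The second says that in
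the plane the interface curves have subsequential weak limits, made of H\"older
continuous curves that fill out $\CC$. For the latter we replace multiple
crossing estimates and the Aizenman--Burchard theory by a deterministic count.
It yields every exponent below $1/\dim_{\HH}(\CC)$, and shows that any two
points of a component are joined by a H\"older continuous curve.
\end{abstract}

\section{Introduction and main results}

The subject of this note is Mandelbrot's fractal percolation
\cite{Mandelbrot}. Fix integers $d,N\geq2$ and a number $p\in(0,1)$.
Informally, one cuts the unit cube into $N^d$ equal subcubes, keeps each with
probability $p$, and repeats the operation forever in the cubes that are kept.

It is convenient to toss the coins in all of space. A \emph{level-$n$ cube} is
a set $N^{-n}({\bf k}+[0,1]^d)$ with ${\bf k}\in\IZ^d$. Its \emph{ancestors}
are the cubes of levels $0,\ldots,n$ containing it, itself included. The cubes
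of positive level receive independent \emph{marks}, equal to $1$ with
probability $p$ and to $0$ otherwise. A cube is \emph{retained} if it lies in
$[0,1]^d$ and all its ancestors of positive level have mark $1$. Let $Z_n$ be
the number of retained level-$n$ cubes, let $\CC^n$ be their union, and put
$\CC:=\bigcap_n\CC^n$. The same construction inside a cube $Q$, using only the
marks of its proper subcubes, gives a scaled copy $\CC(Q)$ of $\CC$. For every
$n$, the set $\CC$ is the union of the $\CC(Q)$ over the retained level-$n$
cubes $Q$.

Write $\CC^c$ for the union of the connected components of $\CC$ with more
than one point, and $\CC^d:=\CC\setminus\CC^c$ for the dust. Hausdorff and box
dimension are denoted by $\dim_{\HH}$ and $\dim_B$ (see \cite{Falconer}), and
the empty set has dimension $0$. Set
\[
p_c:=\sup\{p:\CC^c=\emptyset\text{ a.s.}\},\qquad
\Delta:=d+\frac{\log p}{\log N}.
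\]
We assume throughout that $p_c\leq p<1$. We need three known facts about the
model, all of which are also taken as given in \cite{BCJM}.
\begin{itemize}
\item[(F1)] Almost surely on $\{\CC\neq\emptyset\}$, $\dim_{\HH}(\CC)=\Delta$
\cite{CCD,Falconer}.
\item[(F2)] $\IP(\CC^c\neq\emptyset)>0$ \cite[Theorem 4.1]{BC2}.
\item[(F3)] If $d=2$, then with positive probability a component of $\CC$
meets both the left and the right side of $[0,1]^2$ (\cite{CCD,DM}; see also
\cite[Section 4]{BC2}).
\end{itemize}
A connected set with two points has Hausdorff dimension at least $1$, so (F1)
and (F2) give $\Delta\geq1$.

The first result is Theorem 1.1 of Broman, Camia, Joosten and Meester
\cite{BCJM}, here with an explicit gap.

\begin{theorem}\label{thm-dim}
Almost surely,
\begin{equation}\label{eq-equal}
\dim_B(\CC^c)=\dim_B(\CC)=\dim_{\HH}(\CC)=\dim_{\HH}(\CC^d).
\end{equation}
With $\rho:=1-(1-p)^{3^d-1}$, almost surely on $\{\CC\neq\emptyset\}$,
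\begin{equation}\label{eq-gap}
\dim_{\HH}(\CC^c)\leq\Delta+\frac{\log\rho}{\log N}<\dim_{\HH}(\CC).
\end{equation}
\end{theorem}

The gap is obtained in \cite{BCJM} from crossings of nested shells, following
a suggestion of L.~Chayes. As the survey \cite{KT} points out, it also follows
from the porosity estimates of Chen, Ojala, Rossi and Suomala
\cite[Remark 11]{CORS}, which rest on auxiliary Galton--Watson processes. We
keep the idea of discarding cubes that are cut off from their surroundings.
Our only change is to test this on a single level, which makes the
independence evident and leaves one expectation to compute.

The remaining results concern $d=2$. Call a level-$n$ square \emph{black} if
it is retained and \emph{white} otherwise. Orient each edge between a black
and a white square so that black is on its left. These edges link up into
closed curves, with the rule that one turns right at a vertex where the
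colours alternate. These are the \emph{interface curves}, and $\FF_n$ is the
set of all of them. Each is started at one of its vertices, chosen by any
fixed rule.

The distance between two curves in $[0,1]^2$ is the infimum, over increasing
reparametrizations, of their uniform distance, and curves at distance zero are
identified. Let $\Sigma$ be the space of closed sets of curves with the
induced Hausdorff metric. In all Hausdorff metrics the empty set is an
isolated point. Let $\mu_n$ be the law of $\FF_n$ on $\Sigma$, and let
$g(\FF)$ be the union of the images of the curves in $\FF$. A curve is
\emph{$\alpha$-H\"older} if it has an $\alpha$-H\"older parametrization by
$[0,1]$.

The next result is Theorem 1.4 of \cite{BCJM}. The proof there gives exponents
below $1/2$; note that $1/\Delta>1/2$.

\begin{theorem}\label{thm-curves}
Let $d=2$ and $0<\alpha<1/\Delta$. Every subsequence of $(\mu_n)$ has a weakly
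convergent subsequence. If $\FF$ is distributed according to any such limit,
then a.s.\ all curves in $\FF$ are $\alpha$-H\"older, with a common random
constant, and $g(\FF)$ has the same law as $\CC$.
\end{theorem}

The abstract of \cite{BCJM} describes $\CC^c$ as a union of \emph{non-trivial}
H\"older curves. Since $\FF$ may contain one-point curves, we prove this
separately, in a stronger form. That a crossing of the square can be realized
by a continuous curve goes back to Meester \cite{Meester}.

\begin{theorem}\label{thm-join}
Let $d=2$ and $0<\alpha<1/\Delta$. Almost surely, any two points in the same
component of $\CC$ are joined by an $\alpha$-H\"older curve in $\CC$. In
particular, $\CC^c$ is a union of non-trivial $\alpha$-H\"older curves.
\end{theorem}

The only earlier proof of Theorem \ref{thm-curves} known to us is that of
\cite{BCJM}. It combines the BK and FKG inequalities with a weak RSW theorem
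to bound the probability of $k$ interface crossings of an annulus, and then
invokes the regularity theory of Aizenman and Burchard \cite{AB}. The recent
work \cite{TU} on a Poisson stick soup also goes through multiple crossings
and \cite{AB}.

We estimate no multiple crossings, and beyond (F1)--(F3) we use only textbook
probability and plane topology. The idea is as follows. The squares removed
after level $m$ form clusters of diameter $O(mN^{-m})$, so an interface curve
cannot travel further than this without running along a white square of level
$m$. By planarity it never visits two such squares in the order $a,b,a,b$.
Cutting it at the first and last visit to each square therefore leaves
$O(Z_m)$ pieces, each of diameter $O(mN^{-m})$, and this is what H\"older
continuity requires.

\section{Proof of Theorem \ref{thm-dim}}

Call a cube of positive level \emph{isolated} if the $3^d-1$ other cubes of
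its level that touch it all have mark $0$. This has probability $1-\rho$. If
$Q$ is isolated, then $\CC\cap Q$ is both open and closed in $\CC$, so every
component that meets $Q$ lies in $Q$.

Fix $l$, and let $E_l$ be the union of the components of diameter greater than
$\sqrt d\,N^{-l}$. For $n\geq l$, the set $E_l$ is covered by those retained
level-$n$ cubes that have no isolated ancestor of level greater than $l$. Let
$Y_n$ be their number. The event that a given level-$k$ cube has mark $1$ and
is not isolated has probability $p\rho$ and involves only marks of level $k$.
Hence
\[
\IE\,Y_n=N^{dn}p^n\rho^{\,n-l}.
\]
For $s>\Delta+\log\rho/\log N$, the sum $\sum_nY_nN^{-sn}$ thus has finite
mean and is a.s.\ finite, so $E_l$ is empty or has Hausdorff dimension at most
$s$. Since $\CC^c=\bigcup_lE_l$, this and (F1) prove \eqref{eq-gap}. The last
equality in \eqref{eq-equal} follows, because $\CC=\CC^c\cup\CC^d$.

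In the same way, $\IE\,Z_n=N^{\Delta n}$ gives
\begin{equation}\label{eq-Z}
\sum_nZ_nN^{-sn}<\infty\quad\text{a.s., for every }s>\Delta.
\end{equation}
So the upper box dimension of $\CC$ is at most $\Delta$. Hausdorff dimension
never exceeds lower box dimension, and (F1) gives the middle equality in
\eqref{eq-equal}.

Finally, on $\{Z_n>0\}$ the conditional probability of $\{\CC^c\neq\emptyset\}$
given the first $n$ levels is at least $\IP(\CC^c\neq\emptyset)$, which is
positive by (F2). By L\'evy's zero-one law, a.s.\ $\CC\neq\emptyset$ implies
$\CC^c\neq\emptyset$. The same then holds for all of the countably many copies
$\CC(Q)$. Every point of $\CC$ lies in $\CC(Q)$ for arbitrarily small retained
cubes $Q$, so $\CC^c$ is dense in $\CC$. A set and its closure have the same
box dimension, which proves the first equality. \hfill$\Box$

\section{Proofs of Theorems \ref{thm-curves} and \ref{thm-join}}

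From now on $d=2$. We use the familiar device of ignoring the first $m$ levels
(called delayed fractal percolation in \cite{Don}). Let $\BB_m$ be the union
of the sets $\CC(Q)$ over all level-$m$ squares $Q$ of the plane, and let
$\WW_m:=\IR^2\setminus\BB_m$. The sets $\BB_m$ are closed, contain $\CC$, and
increase with $m$. Moreover, $\BB_m$ depends only on the marks of levels
greater than $m$, and it has the law of $N^{-m}\BB_0$. A fixed point lies in
$\BB_m$ with probability at most $4p^{n-m}$ for every $n>m$. So we may assume
that
\begin{equation}\label{eq-rational}
\text{no point with rational coordinates lies in any }\BB_m.
\end{equation}

The first lemma turns (F3) into long crossings. The use of reflections is in
the spirit of the RSW arguments in \cite[Lemma 5.1]{DM} and \cite{Tassion};
here a zero-one law replaces the FKG inequality. A \emph{crossing} of a
rectangle is a continuum in it that meets two prescribed opposite sides.

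\begin{lemma}\label{lem-cross}
The probability that $\BB_j$ contains a top-bottom crossing of
$[0,1]\times[0,3]$ tends to $1$ as $j\to\infty$.
\end{lemma}

\noindent\emph{Proof.}
Call a continuum \emph{good} if it lies in some $\BB_j$. As the $\BB_j$
increase, it suffices to find a good crossing a.s. The family of good continua
does not depend on the marks of any finite set of levels, so Kolmogorov's
zero-one law applies to it. Its law is invariant under the symmetries of the
level-$m$ grid, for every $m$.

By (F3), the square $S=[0,1]^2$ a.s.\ has a good left-right crossing and a
good top-bottom crossing. By \eqref{eq-rational}, the former avoids the point
$(1,\frac12)$. By reflection symmetry there is then an $h=N^{-i}$ such that,
with positive probability, some good left-right crossing meets the right side
at height at least $\frac12+h$. This probability must be $1$. By symmetry
there is a.s.\ also one that meets the right side at height at most
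$\frac12-h$. Together with a top-bottom crossing, the two form a good
continuum $K_0\subset S$ that meets all four sides.

By translation invariance, each square $S+(0,kh)$ a.s.\ contains a good
continuum $K_k$ with the corresponding properties. If two disjoint continua in
the strip $[0,1]\times\IR$ both meet both boundary lines, then on the right
line all points of one lie above all points of the other. But on this line
$K_0$ has points at heights $\leq\frac12-h$ and $\geq\frac12+h$, while $K_1$
has points at heights $\leq\frac12$ and $\geq\frac12+2h$. So $K_0$ meets
$K_1$, and likewise $K_k$ meets $K_{k+1}$. The union
$K_0\cup\dots\cup K_{2/h}$ is the required crossing. \hfill$\Box$

\medskip
Let $\delta_m$ be the supremum of the diameters of the connected subsets of
$\WW_m\cap[0,1]^2$. A standard Peierls argument bounds it.

\begin{lemma}\label{lem-small}
Almost surely, $\delta_m=O(mN^{-m})$ as $m\to\infty$.
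\end{lemma}

\noindent\emph{Proof.}
The eight neighbours of a level-$0$ square $Q$ form an annulus, which is a
union of four $1\times3$ rectangles. Call $Q$ \emph{bad} if $\BB_j$ fails to
cross one of these in the long direction. By Lemma \ref{lem-cross} we can fix
$j$ so that the probability $q$ of this event satisfies $8q^{1/25}\leq N^{-3}$.
The event depends only on marks in the $5\times5$ block centred at $Q$, so
squares whose positions agree modulo $5$ are bad independently.

If $Q$ is not bad, the four crossings confine every connected subset of
$\WW_j$ that meets $Q$ to the $3\times3$ block centred at $Q$. Let
$m\geq\max(j,2)$. A connected subset of $\WW_j$ of diameter greater than $3m$
therefore meets only bad squares. If it meets a given square $Q$, there is a
chain of $m$ distinct bad squares starting at $Q$, each touching the next.
There are at most $8^m$ possible chains, and each contains at least $m/25$
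squares whose positions agree modulo $5$. So this has probability at most
$8^mq^{m/25}\leq N^{-3m}$.

Since $N^{m-j}\WW_m$ has the law of $\WW_j$, a union bound over the
$N^{2(m-j)}$ level-$0$ squares in $[0,N^{m-j}]^2$ gives
$\IP(\delta_m>3mN^{j-m})\leq N^{-m}$. Now apply the Borel--Cantelli lemma.
\hfill$\Box$

\medskip
We come to the main estimate. Put $s:=1/\alpha$, so that $s>\Delta\geq1$. The
\emph{$s$-variation} of a curve $\gamma$ is
\[
V(\gamma):=\sup_{t_0<\dots<t_k}\ \sum_{i=1}^k|\gamma(t_i)-\gamma(t_{i-1})|^s .
\]
A \emph{hole} of a component $K$ of $\CC^n$ is a component of
$\IR^2\setminus K$, bounded or not. The edges of the level-$n$ squares in $K$
form a connected plane graph, whose faces are the interiors of these squares
and the holes. The interface curves in $K$ are exactly the boundary walks of
the holes. So each hole has one interface curve, which traces its whole
boundary and keeps it on the right. Because of the turning rule, this curve
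becomes a Jordan curve when its corners are slightly rounded.

The count below is the elementary bound for sequences without the pattern
$a,b,a,b$, which goes back to Davenport and Schinzel \cite{DS}.

\begin{lemma}\label{lem-var}
There is an a.s.\ finite random variable $M$ such that, for every $n$ and
every component $K$ of $\CC^n$,
\[
\sum_{\gamma\in\FF_n,\ \gamma\subset K}V(\gamma)\leq M .
\]
\end{lemma}

\noindent\emph{Proof.}
Put $r_m:=2\delta_m+\sqrt2\,N^{-m}$. Fix $n$, $K$ and $0\leq m\leq n$. For an
edge $e$ of an interface curve in $K$, let $Q_e$ be the white level-$n$ square
on its right. If the level-$m$ ancestor of $Q_e$ is not retained, we call that
ancestor the \emph{label} of $e$; the edge $e$ then lies on the boundary of
its label. Otherwise $e$ is unlabelled. We make three observations.
\begin{enumerate}
\item \emph{There are at most $4Z_m$ labels, and each occurs on only one curve
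in $K$.} Indeed, a label shares a side with a retained level-$m$ square. Its
interior is connected and misses $\CC^n$, so it lies in a single hole of $K$.

\item \emph{A run of consecutive unlabelled edges has diameter at most
$\delta_m$.} For such an edge, $Q_e$ lies in $[0,1]^2$ and has an ancestor of
level greater than $m$ with mark $0$. So its interior lies in $\WW_m$. Its
corners do too, by \eqref{eq-rational}. These interiors and corners form a
connected subset of $\WW_m\cap[0,1]^2$ whose closure contains the run.

\item \emph{No curve has four edges, in order, with labels $a,b,a,b$ where
$a\neq b$.} Otherwise, join the midpoints of the first and third edges through
the interior of $a$, and those of the second and fourth through the interior
of $b$. After rounding corners, we have two disjoint arcs on the same side of
a Jordan curve whose endpoints alternate along it. This is impossible.
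\end{enumerate}

On each curve, flag the first and the last edge carrying each label, and cut
the curve at the endpoints of the flagged edges. By observation 1, this makes
at most $16Z_m$ cuts in total. A piece without flagged edges carries at most
one label. For if $a$ came before $b\neq a$ in it, then $b$ would also occur
before the piece and $a$ after it, giving the order $b,a,b,a$. By observation
2, such a piece is either a single unlabelled run or stays within distance
$\delta_m$ of one level-$m$ square. Thus all pieces, including the flagged
edges, have diameter at most $r_m$.

Now choose times $t_0<\dots<t_k$ on each curve in $K$, and consider all the
increments $|\gamma(t_i)-\gamma(t_{i-1})|$. An increment exceeding $r_m$ has a
cut strictly inside its time interval. So for each $m\leq n$, at most $16Z_m$
increments exceed $r_m$. None exceeds $r_0\geq\sqrt2$, so each increment
exceeding $r_n$ lies in $(r_m,r_{m-1}]$ for some $1\leq m\leq n$. The
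remaining increments are at most $r_n$, and their sum is at most the total
length of the curves, which is at most $4Z_nN^{-n}\leq4Z_nr_n$. Using
$Z_m\leq N^2Z_{m-1}$, we find that the $s$-th powers of all increments add up
to at most
\[
\sum_{m=1}^n16Z_mr_{m-1}^s+4Z_nr_n^s\ \leq\ 16N^2\sum_{m=0}^\infty Z_mr_m^s=:M.
\]
This is a.s.\ finite by Lemma \ref{lem-small} and by \eqref{eq-Z}, applied
with an exponent between $\Delta$ and $s$. \hfill$\Box$

\medskip
Let $\KK_L$ be the set of curves in $[0,1]^2$ having a parametrization by
$[0,1]$ with $|\gamma(u)-\gamma(t)|^s\leq L|u-t|$ for all $t,u$. These curves
are $\alpha$-H\"older with constant $L^\alpha$, and $\KK_L$ is compact by the
Arzel\`a--Ascoli theorem. We recall the classical fact (see
\cite[Chapter 5]{FV}, and compare \cite[Section 2]{AB}) that
\begin{equation}\label{eq-param}
\text{a polygonal curve $\gamma$ in $[0,1]^2$ with $V(\gamma)\leq L$
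belongs to $\KK_L$.}
\end{equation}
To see this, parametrize $\gamma$ by arc length and put
$v(t):=V(\gamma|_{[0,t]})$. For $t<u$ we have
\[
|\gamma(u)-\gamma(t)|^s\leq v(u)-v(t),\qquad
v(u)^{1/s}\leq v(t)^{1/s}+(u-t),
\]
the first by the definition of $V$ and the second by Minkowski's inequality.
So $v$ is strictly increasing and continuous, and $v/V(\gamma)$ is the
required parameter.

\medskip\noindent
\emph{Proof of Theorem \ref{thm-curves}.}
The set $\Sigma_L$ of closed subsets of the compact space $\KK_L$ is compact
in $\Sigma$. By Lemma \ref{lem-var} and \eqref{eq-param},
\[
\inf_n\mu_n(\Sigma_L)\geq\IP(M\leq L)\longrightarrow1\qquad(L\to\infty).
\]
Prohorov's theorem gives the subsequential limits. As $\Sigma_L$ is closed,
each limit $\mu$ satisfies $\mu(\Sigma_L)\geq\IP(M\leq L)$. So $\mu$ is
concentrated on $\bigcup_L\Sigma_L$, which is the H\"older statement.

It remains to identify the law of $g(\FF)$, which we do as in \cite{BCJM}. The
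map $\FF\mapsto\overline{g(\FF)}$ is continuous for the Hausdorff metrics, and
it equals $g$ on each $\Sigma_L$. So it suffices to show that
$g(\FF_n)=\partial\CC^n$ converges a.s.\ to $\CC$. Let $\varepsilon>0$. By
compactness, for large $n$ the set $\CC^n$ lies within distance $\varepsilon$
of $\CC$, and is empty if $\CC$ is. Take a finite $\varepsilon$-net of
$[0,1]^2$ consisting of rational points. By \eqref{eq-rational} it misses
$\CC$, hence it misses $\CC^n$ for large $n$. The segment from any point of
$\CC$ to the nearest point of the net then meets $\partial\CC^n$. So $\CC$
lies within distance $\varepsilon$ of $\partial\CC^n$. \hfill$\Box$

\medskip\noindent
\emph{Proof of Theorem \ref{thm-join}.}
Suppose that $M<\infty$. Let $x\neq y$ lie in one component of $\CC$, and let
$K$ be the component of $\CC^n$ containing them. We walk from $x$ to $y$ by
the obstacle-following rule familiar from motion planning \cite{LS}. Move
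along the segment $[x,y]$. When about to enter a hole of $K$, make a detour
along its interface curve to the last point of $[x,y]$ on the boundary of that
hole, and carry on from there. Run the interface curve forwards or backwards
so that the detour is a restriction of it to a time interval. Each hole is
used at most once, and we obtain a polygonal curve $\beta_n\subset K$ from $x$
to $y$.

Every increment of $\beta_n$ is a sum of at most three vectors: an increment
within the detour where it starts, an advance along $[x,y]$, and an increment
within the detour where it ends. For a given partition, the advances do not
overlap, and neither do the time intervals used within any one detour. Lemma
\ref{lem-var} therefore gives
\[
V(\beta_n)\leq3^s\big(|x-y|^s+M\big)\qquad\text{for all }n.
\]
By \eqref{eq-param} and compactness, a subsequence of $(\beta_n)$ converges to
an $\alpha$-H\"older curve from $x$ to $y$. This curve lies in every $\CC^n$,
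hence in $\CC$. \hfill$\Box$

\end{document}
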